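\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\hh}{\hat{h}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\End}{End}
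\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title{Primitive divisors and kernels of reduction on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be an elliptic curve over a number field and $\OO$ a Dedekind subring of $\End(E)$. Take a non-torsion point $P$ and a point $Q$ with $fP=gQ$ for some $f,g\in\OO$, $g\neq0$. We give a short proof of Verzobio's theorem on primitive divisors of the denominators of $x(\alpha P+Q)$, $\alpha\in\OO$. The theorem needs a correction, since as originally stated it fails for $Q=P$. We prove that all but finitely many terms either have a primitive divisor or repeat an earlier term, and we determine when the repetitions occur. This gives the original statement in every case in which it is true. The proof comes down to one fact about kernels of reduction in a module of rank one. For torsion $Q$, the same fact removes the hypothesis that $\OO$ is Dedekind.
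\end{abstract}

\section{Introduction}
Fix a number field $K$ with ring of integers $\OO_K$, and an elliptic curve $E$ given by a Weierstrass equation over $\OO_K$. Fix also points $P,Q\in E(K)$ and a subring $\OO$ of $\End(E)$, whose elements we take to be defined over $K$. For $\alpha\in\OO$, let $B_\alpha=B_\alpha(P,Q)\subseteq\OO_K$ be the denominator ideal of $x(\alpha P+Q)$, with the convention that $B_\alpha=0$ when $\alpha P+Q$ is the identity $O$. The terms are ordered by the degree $\Norm{\alpha}$ of the index.

\begin{definition}
A prime $\p$ of $K$ dividing $B_\alpha$ is a \emph{primitive divisor} of $B_\alpha$ if it divides no non-zero $B_\beta$ with $\beta\in\OO$ and $\Norm{\beta}<\Norm{\alpha}$.
\end{definition}

The first results concern $Q=O$. The next theorem is due to Silverman \cite{silverman} for $\OO=\Z$ and $K=\Q$, to Cheon and Hahn \cite{cheonhahn} for $\OO=\Z$, and to Streng \cite{streng} in general.

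\begin{theorem}[Silverman, 1988; Cheon and Hahn, 1999; Streng, 2008]
If $P$ is non-torsion, then only finitely many of the terms $B_\alpha(P,O)$ lack a primitive divisor.
\end{theorem}

Everest and Shparlinski \cite{everest} counted the prime divisors of the sequences with $Q\neq O$. Verzobio obtained primitive divisors, first for positive integer indices and $Q$ of prime order \cite{verzobio20}, and then as follows.

\begin{theorem}[{Verzobio, 2021, \cite[Theorem 1.7]{verzobio}}]\label{thm:torsion}
If $\OO$ is a Dedekind domain, $P$ is non-torsion and $Q$ is torsion, then only finitely many of the terms $B_\alpha(P,Q)$ lack a primitive divisor.
\end{theorem}

Slob \cite{slob} adapted the case of integer indices to function fields. The main theorem of Verzobio's paper, \cite[Theorem 1.8]{verzobio}, asserts the conclusion of Theorem \ref{thm:torsion} under the weaker hypothesis
\begin{equation}\label{H}\tag{H}
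\OO\text{ is Dedekind,}\quad P\text{ is non-torsion,}\quad fP=gQ\ \text{ for some }f,g\in\OO\text{ with }g\neq0.
\end{equation}
Our purpose is to give a simpler proof of this result. It cannot be proved exactly as stated, because of the following example.

\begin{example}\label{ex}
Take $\OO=\Z$ and $Q=P$ non-torsion, so that \eqref{H} holds with $f=g=1$. For $n\geq0$, the points $nP+Q$ and $(-n-2)P+Q$ are opposite and different from $O$. Hence $B_{-n-2}=B_n\neq0$, and no term of index at most $-2$ has a primitive divisor.
\end{example}

The argument in \cite[Section 7]{verzobio} misses this case because Lemma 7.3 of that paper, which concerns two elements of different degrees, is applied to two elements whose degrees may be equal. We show that repetitions like those in the example are the only obstruction.

\begin{theorem}\label{thm:main}
Assume \eqref{H}.
\begin{enumerate}
\item For all but finitely many $\alpha\in\OO$, exactly one of the following holds:
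\begin{enumerate}
\item $B_\alpha$ has a primitive divisor;
\item $\beta P+Q=u(\alpha P+Q)$ for some $u\in\OO^\times$ and some $\beta\in\OO$ with $\Norm{\beta}<\Norm{\alpha}$. In this case $B_\alpha=B_\beta$.
\end{enumerate}
\item All but finitely many $B_\alpha$ have a primitive divisor if and only if there is no $u\in\OO^\times$ for which $(u-1)Q$ is a non-zero element of $\OO P$.
\item For every large enough integer $n$, some prime divides $B_n$ and divides no non-zero $B_k$ with $k\in\{0,\dots,n-1\}$.
\end{enumerate}
\end{theorem}

Part 2 proves \cite[Theorem 1.8]{verzobio} for every $(E,\OO,P,Q)$ for which it is true. The condition in part 2 is automatic when $Q$ is torsion, so Theorem \ref{thm:torsion} is included. For $\OO=\Z$, the condition excludes only the case in which $2Q$ is a non-zero multiple of $P$.

We deduce Theorem \ref{thm:main} from a statement that does not mention sequences. Write $X\equiv O\bmod\p$ if $X=O$ or $\p$ divides the denominator of $x(X)$.

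\begin{theorem}\label{thm:kernel}
Let $\OO$ be a Dedekind subring of $\End(E)$ and let $M\subseteq E(K)$ be a finitely generated $\OO$-submodule of rank one. Consider the non-zero torsion-free submodules $N\subseteq M$ such that $M/N$ is a cyclic $\OO$-module. For all but finitely many of them, there is a prime $\p$ of $K$ with
\[
N=\{X\in M: X\equiv O\bmod\p\}.
\]
\end{theorem}

Theorem \ref{thm:main} comes from taking $M=\OO P+\OO Q$ and $N=\OO(\alpha P+Q)$. A different choice removes from Theorem \ref{thm:torsion} the Dedekind hypothesis, a point left open in \cite{verzobio}.

\begin{theorem}\label{thm:orders}
Theorem \ref{thm:torsion} holds for every subring $\OO$ of $\End(E)$.
\end{theorem}

\begin{remark}
The proof in \cite{verzobio} first treats torsion $Q$. For each $\alpha$ it constructs an auxiliary torsion point and a divisibility sequence on a family of isogenous curves, and it compares valuations on these curves by means of several results of \cite{streng}. A second argument, with lattice estimates, is then used for \eqref{H}. Working with the submodules of $M$ makes these constructions unnecessary. Our proof of Theorem \ref{thm:main} stays on the curve $E$, treats torsion and non-torsion $Q$ together, and quotes no result on elliptic divisibility sequences. Its only input beyond textbook material is David's bound for linear forms in elliptic logarithms, on which \cite{verzobio} also depends through \cite{streng}.
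\end{remark}

\begin{remark}
Several ideas are taken from earlier work. Comparing the growth of the height with the formal group is Silverman's method \cite{silverman}. Greatest common divisors of denominators indexed by ideals, inclusion--exclusion over ideals, and the use of David's theorem are due to Streng \cite{streng}. Sieving only by ideals prime to the annihilator of the torsion is due to Verzobio \cite{verzobio}. Lemma \ref{lem:translates} is an elementary form of the classical distribution relation for local heights; a related argument with cosets of torsion points appears in \cite{bnv}. For $\OO=\Z$ and $M=\Z P$, Theorem \ref{thm:kernel} is the result of Cheon and Hahn \cite{cheonhahn} that every large integer is the order of a reduction of $P$.
\end{remark}

Section \ref{sec:prel} lists the facts that we quote, and Section \ref{sec:structure} sets up the proof. Sections \ref{sec:good} and \ref{sec:bad} treat the good primes and the bad places. Theorem \ref{thm:kernel} is proved in Section \ref{sec:kernel} and Theorem \ref{thm:main} in Section \ref{sec:main}. Section \ref{sec:orders}, on which nothing else depends, contains the proof of Theorem \ref{thm:orders}.

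\section{Preliminaries}\label{sec:prel}
Until Section \ref{sec:orders}, the ring $\OO$ is Dedekind, so it is $\Z$ or the maximal order of an imaginary quadratic field. Under any embedding $\OO\subseteq\C$ we have $\Norm{a}=\abs{a}^2$. In particular $a$ divides $\Norm{a}$ in $\OO$, so torsion over $\OO$ and torsion over $\Z$ are the same. For a finite $\OO$-module $A$, put $\Norm{A}=(\#A)^2$ if $\OO=\Z$, and $\Norm{A}=\#A$ otherwise. Let $E[I]$ be the group of points of $E(\overline K)$ killed by an ideal $I$. For $a\neq0$ and $I\neq0$,
\[
\Norm{a}=\Norm{\OO/a\OO}\qquad\text{and}\qquad\#E[I]=\Norm{\OO/I};
\]
in the quadratic case one even has $E[I]\cong\OO/I$ \cite[II.1.4]{advanced}.

Normalize the absolute values of $K$ so that the product formula holds and $\abs{y}_\p=(\Nm\p)^{-v_\p(y)}$. For $X\in E(K)\setminus\{O\}$, put
\[
h(X)=\frac12\sum_v\log\max\{1,\abs{x(X)}_v\}.
\]
The associated canonical height $\hh=h+O(1)$ is positive on non-torsion points and invariant under translation by torsion points \cite[VIII.9.3]{arithmetic}. It satisfies $\hh(aX)=\Norm{a}\hh(X)$, since $x\circ a$ is a rational function of $x$ of degree $\Norm{a}$ when $a\neq0$.

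Let $\Delta$ be the discriminant of the equation of $E$, and let $\p\nmid2\Delta$ be a prime that is unramified over $\Q$. For $k\geq1$, put
\[
E_{\p,k}=\{X\in E(K_\p):v_\p(x(X))\leq-2k\}\cup\{O\}.
\]
This is the kernel of reduction modulo $\p^k$. It is an $\OO$-module, because endomorphisms extend to the smooth model over the ring of integers $\OO_{K_\p}$. By \cite[IV.6.4 and VII.2.2]{arithmetic}, the formal logarithm gives group isomorphisms
\begin{equation}\label{eq:formal}
\log_\p\colon E_{\p,k}\xrightarrow{\ \sim\ }\p^k\OO_{K_\p}\qquad(k\geq1).
\end{equation}
Thus $E_{\p,k}$ is torsion-free, and it is divisible by every integer prime to $\p$.

Finally, we need a weak form of \cite[Th\'eor\`eme 2.1]{david}.

\begin{theorem}[David]\label{thm:david}
Embed $K$ in $\C$ and write $E(\C)=\C/\Lambda$. Let $u_1,\dots,u_r\in\C$ represent algebraic points of $E$, periods being allowed. There is a constant $C$ such that, for all $H\geq2$ and all integers $b_i$ with $\abs{b_i}\leq H$ and $\sum b_iu_i\neq0$,
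\[
\log\abs{b_1u_1+\dots+b_ru_r}\geq-C(\log H)^2.
\]
\end{theorem}

\section{Structure of the proof}\label{sec:structure}
Fix $M$ as in Theorem \ref{thm:kernel}. Choose an integral ideal in each of the finitely many ideal classes of $\OO$, and an integer $m\geq1$ lying in all the chosen ideals. The module
\[
M'=\{X\in E(\overline K):mX\in M\}
\]
is finitely generated of rank one and contains $E[m]$. The condition $X\equiv O\bmod\p$ does not change when $\p$ is replaced by a prime above it. We may therefore enlarge $K$ and assume that $M'\subseteq E(K)$.

Call a prime of $K$ \emph{good} if it is unramified over $\Q$ and does not divide $2m\Delta$. The finitely many other places, including the archimedean ones, are \emph{bad}. Below, $(\p,k)$ runs over the pairs with $\p$ good and $k\geq1$, and implied constants depend only on the data just fixed.

\begin{definition}
Put $M_{\p,k}=M\cap E_{\p,k}$. For a non-zero submodule $N\subseteq M$, put
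\[
D(N)=\sum_{(\p,k):\ N\subseteq M_{\p,k}}\log\Nm\p,\qquad
D^*(N)=\sum_{(\p,k):\ N=M_{\p,k}}\log\Nm\p.
\]
For $X\in E(K)\setminus\{O\}$, let $D(X)$ be the sum of $\log\Nm\p$ over the pairs with $X\in E_{\p,k}$.
\end{definition}

The number $D(X)$ is exactly the contribution of the good primes to $h(X)$. In particular, all three sums are finite.

The proof compares two estimates for $D^*(N)$. We write $D(N)$ as a sum of boundedly many terms $D(X)$, each close to $\hh(X)$. This shows that $D(N)$ is nearly proportional to $\Norm{M/N}$, and inclusion--exclusion then shows that $D^*(N)$ grows like a power of $\Norm{M/N}$ at least. On the other hand, $D^*(N)$ is at most logarithmic in $\Norm{M/N}$ unless $N=M_{\p,1}$ for some good $\p$.

\section{Study of the good primes}\label{sec:good}
In this section, $N$ is a non-zero torsion-free submodule of $M$. Since $M$ has rank one, $M/N$ is finite.

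\begin{lemma}\label{lem:upper}
If $N\neq M_{\p,1}$ for every good prime $\p$, then $D^*(N)\leq[K:\Q]\log\#(M/N)$.
\end{lemma}
\begin{proof}
Let $n=\#(M/N)$ and let $\p$ be a prime that contributes to $D^*(N)$. Then $N\subsetneq M_{\p,1}$, and we pick $X\in M_{\p,1}\setminus N$. If $M_{\p,k}=N$, then $E_{\p,k}$ contains $nX$ but not $X$. By \eqref{eq:formal},
\[
v_\p(\log_\p X)<k\leq v_\p(\log_\p X)+v_\p(n).
\]
This leaves at most $v_\p(n)$ values of $k$. Hence $D^*(N)\leq\sum_\p v_\p(n)\log\Nm\p\leq[K:\Q]\log n$.
\end{proof}

\begin{lemma}\label{lem:translates}
There are an ideal $I$ containing $m$ and a non-torsion point $X\in M'$ such that $N=IX$ and
\[
D(N)=\sum_{t\in E[I]}D(X-t).
\]
\end{lemma}
\begin{proof}
The module $N$ is finitely generated and torsion-free of rank one, so there is an isomorphism $I\to N$ with $I$ one of the chosen ideals. The $\OO$-module $E(\overline K)$ is divisible, hence injective because $\OO$ is Dedekind \cite[VII.5.1]{cartan}. The isomorphism therefore extends to a map $\OO\to E(\overline K)$, $a\mapsto aX$. Then $N=IX$, the point $X$ is non-torsion, and $X\in M'$ since $m\in I$.

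It remains to show that $N\subseteq E_{\p,k}$ if and only if $X-t\in E_{\p,k}$ for some $t\in E[I]$, and that such a $t$ is unique. Uniqueness holds because $E_{\p,k}$ is torsion-free. If $t$ exists, then $N=I(X-t)\subseteq E_{\p,k}$. Conversely, suppose that $N\subseteq E_{\p,k}$. As $mX\in N$ and $\p\nmid m$, we have $mX=mY$ for some $Y\in E_{\p,k}$. Put $t=X-Y\in E[m]$. For $a\in I$, the point $at=aX-aY$ is a torsion point of $E_{\p,k}$, so $at=O$. Thus $t\in E[I]$ and $X-t\in E_{\p,k}$.
\end{proof}

Suppose now that $M/N\cong\OO/\fa$. Let $\fs$ be the annihilator of the torsion submodule of $M$, and let $\fr$ be the product of the primes of $\OO$ that divide $\fa$ but not $\fs$. For $\fd\mid\fa$, put
\[
N_\fd=\{X\in M:\fd X\subseteq N\}.
\]
We write $\mu$ for the M\"obius function on the ideals of $\OO$.

\begin{lemma}\label{lem:sieve}
For $\fd\mid\fr$, the module $N_\fd$ is torsion-free and $\Norm{M/N_\fd}=\Norm{M/N}/\Norm{\OO/\fd}$. Moreover,
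\[
D^*(N)=\sum_{\fd\mid\fr}\mu(\fd)D(N_\fd).
\]
\end{lemma}
\begin{proof}
For $\fd\mid\fa$, the submodule $N_\fd/N$ of $M/N$ corresponds to $\fa\fd^{-1}/\fa$. This gives the formula for the index. It also shows that the $N_\fd$ are all the modules between $N$ and $M$, and that $N_\fd\subseteq N_\fb$ if and only if $\fd\mid\fb$. As $N$ is torsion-free, a torsion point of $M$ lies in $N_\fd$ if and only if $\fd$ kills it. So $N_\fd$ is torsion-free exactly when $\fd$ is prime to $\fs$.

Fix a pair $(\p,k)$. If $N\not\subseteq M_{\p,k}$, the pair contributes to neither side of the identity. Otherwise $M_{\p,k}=N_\fb$ for some $\fb\mid\fa$. Since $M_{\p,k}$ is torsion-free, every prime factor of $\fb$ divides $\fr$. The pair is therefore counted on the right with weight $\sum_{\fd\mid\fb}\mu(\fd)$. This weight is $1$ if $\fb=\OO$, that is, if $M_{\p,k}=N$, and it is $0$ otherwise.
\end{proof}

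\section{Study of the bad places}\label{sec:bad}
\begin{lemma}\label{lem:bad}
For non-torsion $X\in M'$, we have $D(X)=\hh(X)+O(\hh(X)^{1/4})$.
\end{lemma}
\begin{proof}
Fix a non-torsion $X_0\in M'$ and an integer $s\geq1$ with $sM'\subseteq\OO X_0$. Write $sX=aX_0$ with $a\in\OO\setminus\{0\}$, so that $\hh(X)$ is a fixed positive multiple of $\Norm{a}$. Up to $O(1)$, the difference $\hh(X)-D(X)$ is the contribution of the bad places to $h(X)$. It is therefore enough to prove that, at each bad place $v$,
\begin{equation}\label{eq:bad}
\log\max\{1,\abs{x(X)}_v\}\ll\bigl(\log(2\Norm{a})\bigr)^2.
\end{equation}
We may assume that $X$ lies in a small fixed $v$-adic neighbourhood of $O$, since $x$ is bounded outside it.

Suppose that $v$ is finite, and write $v$ also for the valuation. The formal logarithm extends to a homomorphism $\log_v\colon E(K_v)\to K_v$ whose kernel is the torsion subgroup \cite[IV.6.4 and VII.6.3]{arithmetic}. It is $\OO$-linear when $\OO$ is embedded in $K$ by its action on invariant differentials. Hence $s\log_vX=a\log_vX_0$, with $\log_vX_0\neq0$. As $X$ is near $O$,
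\[
-\tfrac12v(x(X))=v(\log_vX)=v(a)+O(1)\leq v(\Norm{a})+O(1)\ll\log(2\Norm{a}).
\]

Suppose that $v$ is archimedean, and write $E(\C)=\C/\Lambda$ for the corresponding embedding. Fix $z_0\in\C$ representing $X_0$. The point $X$ has a representative $z$ with $0<\abs{z}\leq1$ and $\abs{x(X)}\ll\abs{z}^{-2}$. The period $sz-az_0\in\Lambda$ has absolute value $O(\abs{a})$. So $sz$ is an integer combination, with coefficients $O(\abs{a})$, of a basis of $\Lambda$ and of the numbers $\tau z_0$, where $\tau$ runs over a $\Z$-basis of $\OO$. Theorem \ref{thm:david} gives $-\log\abs{z}\ll(\log(2\Norm{a}))^2$, and \eqref{eq:bad} follows.
\end{proof}

\begin{proposition}\label{prop:size}
There is a constant $c>0$ such that every non-zero torsion-free submodule $N\subseteq M$ satisfies
\[
D(N)=c\Norm{M/N}+O(\Norm{M/N}^{1/4}).
\]
\end{proposition}
\begin{proof}
For non-torsion $R\in M$, consider the ratio $c=\hh(R)/\Norm{M/\OO R}$. Replacing $R$ by $aR$, with $a\neq0$, multiplies numerator and denominator by $\Norm{a}$. Any two non-torsion points of $M$ have a common non-zero $\OO$-multiple, so $c$ does not depend on $R$.

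Write $N=IX$ as in Lemma \ref{lem:translates} and take $R=mX$. Then $N/\OO R\cong I/m\OO$, so
\[
m^2\hh(X)=c\Norm{M/N}\,\Norm{I/m\OO}=c\Norm{M/N}\frac{m^2}{\#E[I]}.
\]
Thus $\#E[I]\cdot\hh(X)=c\Norm{M/N}$. There are at most $m^2$ points $X-t$ with $t\in E[I]$. They all lie in $M'$ and have canonical height $\hh(X)$, so Lemmas \ref{lem:translates} and \ref{lem:bad} give the result.
\end{proof}

\section{Proof of Theorem \ref{thm:kernel}}\label{sec:kernel}
\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Let $N$ be non-zero and torsion-free with $M/N$ cyclic, and put $T=\Norm{M/N}$. Take $\fr$ as in Lemma \ref{lem:sieve}, and let $r$ be the number of its prime factors. We have $\prod_{\q\mid\fr}\Norm{\OO/\q}\leq T$, and only finitely many primes $\q$ of $\OO$ have $\Norm{\OO/\q}<16$. Hence $2^r\ll T^{1/4}$. By Lemma \ref{lem:sieve} and Proposition \ref{prop:size},
\[
D^*(N)=cT\prod_{\q\mid\fr}\Bigl(1-\frac1{\Norm{\OO/\q}}\Bigr)+O(2^rT^{1/4}).
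\]
The main term is at least $cT2^{-r}\gg T^{3/4}$, and the error term is $O(T^{1/2})$. So $D^*(N)>[K:\Q]\log T$ once $T$ is large, and then Lemma \ref{lem:upper} provides a good prime $\p$ with $N=M_{\p,1}$. This proves the theorem, since $M$ has only finitely many submodules of bounded index.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We first recall why an automorphism of $E$ preserves denominators, even at the primes dividing $\Delta$. It acts on the first coordinate by $x\mapsto\zeta x+\rho$, with $\zeta$ a root of unity. The transformation formulas for $b_6$ and $b_8$ \cite[III.1]{arithmetic} show that $\rho$ is a root of two polynomials with integral coefficients, whose leading coefficients are $4$ and $3$. So $4\rho$ and $3\rho$ are integral, and hence so is $\rho$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $R_\alpha=\alpha P+Q$, so that $gR_\alpha=(g\alpha+f)P$. The module $M=\OO P+\OO Q$ has rank one. When $g\alpha+f\neq0$, the submodule $\OO R_\alpha$ is non-zero and torsion-free, and $M/\OO R_\alpha$ is generated by the class of $P$. Each submodule arises from finitely many such $\alpha$, because $\OO^\times$ is finite and the points $R_\alpha$ are distinct. By Theorem \ref{thm:kernel}, for $\Norm{\alpha}$ large there is a prime $\p_\alpha$ such that, for every $\beta\in\OO$,
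\[
\p_\alpha\mid B_\beta\iff R_\beta\in\OO R_\alpha.
\]
In particular, $\p_\alpha$ divides $B_\alpha$.

\emph{Part 1.} Suppose that $\p_\alpha$ divides a non-zero $B_\beta$ with $\Norm{\beta}<\Norm{\alpha}$. Then $R_\beta=uR_\alpha$ for some $u\in\OO\setminus\{0\}$. Multiplying by $g$ gives
\begin{equation}\label{eq:unit}
g\beta+f=u(g\alpha+f).
\end{equation}
For $\Norm{\alpha}$ large, it follows that
\[
\abs{u}\leq\frac{\abs{g\alpha}+\abs{f}}{\abs{g\alpha}-\abs{f}}<\sqrt2.
\]
So $\Norm{u}=1$ and $u$ is a unit. Hence either $\p_\alpha$ is a primitive divisor of $B_\alpha$, or (b) holds. In case (b) we have $B_\beta=B_\alpha\neq0$, since $u$ is an automorphism, and so (a) fails.

\emph{Part 2.} If (b) holds, then $(u-1)Q=(\beta-u\alpha)P$, and this point is non-zero because $\Norm{\beta}<\Norm{u\alpha}$. By part 1, the stated condition is therefore sufficient. Conversely, suppose that $(u-1)Q=\gamma P$ with $u\in\OO^\times$ and $\gamma\in\OO\setminus\{0\}$. For every integer $j\geq1$, condition (b) holds for $\alpha=-ju^{-1}\gamma$, with $\beta=u\alpha+\gamma=-(j-1)\gamma$. By part 1, infinitely many terms have no primitive divisor.

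\emph{Part 3.} Let $n$ be large, and suppose that $\p_n$ divides a non-zero $B_k$ with $0\leq k<n$. As in part 1, equation \eqref{eq:unit} holds for $(\alpha,\beta)=(n,k)$ and a unit $u$, and $u\neq1$ since $k\neq n$. It gives $\abs{u-k/n}\leq2\abs{f}/(n\abs{g})$. This is impossible for large $n$, because the finitely many units other than $1$ lie outside the interval $[0,1]$.
\end{proof}

\section{Proof of Theorem \ref{thm:orders}}\label{sec:orders}
The idea is to find a torsion point $\xi$ for which $\alpha$ is a smallest non-zero solution $\beta$ of $\beta\xi+Q=O$, and then a prime modulo which $P$ satisfies the same relations as $\xi$. To apply Theorem \ref{thm:kernel}, we work on an isogenous curve with maximal endomorphism ring.

\begin{proof}[Proof of Theorem \ref{thm:orders}]
Theorem \ref{thm:main} covers $\OO=\Z$, so let $\OO$ be an order in an imaginary quadratic field $L$. Write $E(\C)=\C/\Lambda$, choose an integer $\ell\geq1$ with $\ell\OO_L\subseteq\OO$, and put $\Lambda'=\ell\OO_L\Lambda\subseteq\Lambda$. The curve $E'=\C/\Lambda'$ has endomorphism ring $\OO_L$, and the identity of $\C$ induces an $\OO$-linear isogeny $\psi\colon E'\to E$. Choose $P'$ with $\psi(P')=P$. Let $Z=\psi^{-1}(-Q)$, a finite set of torsion points, and let $F$ be the finite $\OO_L$-module that it generates. Put
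\[
M=\OO_LP'\oplus F.
\]
The prime below a primitive divisor in a finite extension of $K$ is again a primitive divisor. So we may assume that $E'$ has a Weierstrass equation over $\OO_K$, and that $\psi$, the endomorphisms of $E'$ and the points of $M$ are defined over $K$.

Let $\p$ be a prime dividing neither $\deg\psi$ nor the discriminants of the two equations. Then $\psi$ reduces to an isogeny of the same degree, and $Z$ reduces bijectively onto its fibre over the reduction of $-Q$. Hence, for $\beta\in\OO$,
\begin{equation}\label{eq:fibre}
\p\mid B_\beta\iff\beta P'-t\equiv O\bmod\p\ \text{ for some }t\in Z.
\end{equation}

Among the non-zero complex numbers representing $-Q$ in $\C/\Lambda$, choose $w$ of least absolute value. For $\alpha\in\OO\setminus\{0\}$, the class $\xi_\alpha$ of $w/\alpha$ in $\C/\Lambda'$ is a torsion point. Let $N_\alpha$ be the kernel of the $\OO_L$-linear map $M\to E'(\C)$ that sends $P'$ to $\xi_\alpha$ and is the identity on $F$. It meets $F$ trivially, so it is torsion-free. The quotient $M/N_\alpha$ embeds in $E'[j]\cong\OO_L/j\OO_L$ for some $j\geq1$, so it is finite and cyclic.

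As $\Norm{\alpha}\to\infty$, the non-zero number $w/\alpha$ tends to $0$. So the order of $\xi_\alpha$ tends to infinity, and so does $\#(M/N_\alpha)$. By Theorem \ref{thm:kernel}, for $\Norm{\alpha}$ large, $N_\alpha$ is the kernel of reduction of $M$ modulo some prime $\p$. Each prime gives only one kernel, so for $\Norm{\alpha}$ large $\p$ is not one of the finitely many primes excluded above. By \eqref{eq:fibre},
\[
\p\mid B_\beta\iff\beta\xi_\alpha\in Z\iff\beta w/\alpha\text{ represents }-Q\text{ in }\C/\Lambda.
\]
This holds for $\beta=\alpha$. If it holds for some $\beta\neq0$, then $\abs{\beta}\geq\abs{\alpha}$ by the choice of $w$. If it holds for $\beta=0$, then $Q=O$ and $B_0=0$. Therefore $\p$ is a primitive divisor of $B_\alpha$.
\end{proof}

\end{document}
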